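\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mt}{\tilde\mu}
\newcommand{\lmmt}{\overline\lambda\mu\tilde\mu}
\newcommand{\com}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\imp}{\supset}
\newcommand{\LK}{\mathbf{LK}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\Od}{\mathsf{Od}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\nf}{\mathsf{nf}}

\title{Consistency and Strong Normalisation for\\ Classical Sequent Calculi over Pure Type Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
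\noindent
A functional pure type system with a sort of propositions, whose proofs do not occur in its other terms, presents a logic over a possibly dependently typed language of objects. We equip every such logic with Curien and Herbelin's classical sequent calculus $\lmmt$, with no restriction on reduction. We prove that this non-confluent calculus is strongly normalising exactly when the pure type system is weakly normalising. If the objects are strongly normalising, it is enough that the intuitionistic logic be consistent. The proof is a dichotomy, read off from a signed graph of sorts. Either the logic proves a form of Burali-Forti's paradox, or each of its finite fragments has a model in every algebra of truth values, in particular in the symmetric reducibility candidates.
\end{abstract}

\tableofcontents

\section{Introduction}

Strong normalisation of cut elimination is normally established for one logic at a time. In the classical sequent calculus $\lmmt$ \cite{CH00}, a cut may be pushed into either premise and reduction is not confluent. Strong normalisation has been proved (i) for propositional logic \cite{Pol04,DN07} and (ii) for the logic of $F^\omega$ \cite{LM08}. Esp\'\i rito Santo, Matthes and Pinto \cite{EMP09} reached higher-order predicate logic by a reduction-preserving translation, but only for the intuitionistic call-by-name fragment. They named $\lmmt$ and dependent types as the next targets. Intuitionistic natural deduction is now better understood: every weakly normalising pure type system is strongly normalising \cite{OAI26}.

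Here we prove a uniform theorem for classical cut elimination. We consider all functional pure type systems with a sort of propositions whose proofs do not occur in the remaining terms, the \emph{objects}. The objects may be governed by any axioms and product rules, dependent or impredicative, and the logic may quantify over any selection of sorts. Theorem~\ref{thm:main} says that if such a system is weakly normalising, then every sequence of classical cut reductions over it terminates.

In fact, normalisation of the intuitionistic proofs is more than we need. Once the objects are strongly normalising, consistency suffices, and consistency is equivalent to a condition on a graph of sorts. The plan of the proof is that of \cite{OAI26}: a paradox excludes one configuration in the graph, and a model exists in all other cases. Our model takes values in an arbitrary algebra, which is what allows us to pass to classical logic.

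The result does not give everything asked for in \cite{EMP09}. The types of objects are fully dependent, but classical proofs cannot occur in them. Also, the argument is semantic and yields no translation.

Section~\ref{sec:calculus} defines the calculi and Section~\ref{sec:comparison} relates them to known ones. Sections~\ref{sec:obstructions} and~\ref{sec:models} prove the two halves of the dichotomy. Section~\ref{sec:sn} derives strong normalisation, and Section~\ref{sec:remarks} discusses earlier work and open questions.

\section{A classical sequent calculus}\label{sec:calculus}

\subsection{Logics}

We take pure type systems as known \cite{Bar92}. A specification $S$ lists sorts, axioms $(s,s')$ and rules $(s_1,s_2,s_3)$. It is \emph{functional} if $s$ determines $s'$, and $s_1,s_2$ determine $s_3$. Its type system is written $\lambda S$. Reduction acts everywhere, also in the domains of binders, and $\lambda S$ is weakly (strongly) normalising if all its legal terms are. Confluence, generation, substitution, thinning, strengthening, subject reduction and uniqueness of types are used tacitly.

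\begin{defi}
A \emph{logic} is a functional specification with distinguished sorts $*$ and $\Box$ such that
\begin{enumerate}
\item[(L1)] $(*,\Box)$ is an axiom, and no axiom has the form $(s,*)$;
\item[(L2)] $(*,*,*)$ is a rule, and every rule that mentions $*$ has the form $(s,*,*)$.
\end{enumerate}
A sort $s\neq *$ is \emph{quantified} if $(s,*,*)$ is a rule.
\end{defi}

A sort that classifies no type plays no role in derivations. We delete such sorts, with the rules that mention them, and so assume that each sort classifies some type.

The \emph{level} of a term is the sort of its type, when that type has a sort. Levels are preserved by substitution and reduction. By generation,
\begin{equation}\label{eq:levels}
\text{the levels of }(N',\,NN',\,N)\text{ form a rule, and so do those of }(x,\,N,\,\lambda x{:}A.N).
\end{equation}
A \emph{proposition} is a term of type $*$, and a \emph{proof} is a term of level $*$. All other legal terms are \emph{objects}. Types are objects by (L1), and subterms of objects are objects by (L2) and \eqref{eq:levels}. Hence a proposition $\Pi x{:}A.B$ is of one of two kinds. If $A$ is a proposition, then $x\notin B$ and we write $A\imp B$. Otherwise the sort of $A$ is quantified and we write $\forall x{:}A.B$.

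An \emph{object context} declares no proof variable. The logic is \emph{inconsistent} if $\Gamma\vdash P:X$ in $\lambda S$ for some $P$ and some object context $\Gamma$ that declares $X:*$.

\subsection{The calculus $\LK S$}

The expressions of $\LK S$ fall into three classes:
\[
\begin{array}{lrcl}
\text{(Terms)} & t,u &::=& y\mid\lambda y.t\mid\Lambda x.t\mid\mu\alpha.c\\
\text{(Co-terms)} & e &::=& \alpha\mid u::e\mid M::e\mid\mt y.c\\
\text{(Commands)} & c &::=& \com te
\end{array}
\]
Here $y$ is a proof variable, $\alpha$ a co-variable, $x$ an object variable and $M$ an object. Figure~\ref{fig:typing} gives the typing rules. In each sequent $\Gamma$ is an object context, $\Theta$ declares proof variables, $\Delta$ declares co-variables, and all formulas are propositions in $\Gamma$.

\begin{figure}[t]
\caption{Typing rules of $\LK S$}\label{fig:typing}
\[
\begin{array}{c@{\qquad}c}
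\Gamma;\Theta\mid\alpha:A\vdash\alpha:A,\Delta
&
\Gamma;\Theta,y:A\vdash y:A\mid\Delta\\[2ex]
\dfrac{\Gamma;\Theta\vdash u:A\mid\Delta\qquad\Gamma;\Theta\mid e:B\vdash\Delta}{\Gamma;\Theta\mid u::e:A\imp B\vdash\Delta}
&
\dfrac{\Gamma;\Theta,y:A\vdash t:B\mid\Delta}{\Gamma;\Theta\vdash\lambda y.t:A\imp B\mid\Delta}\\[3ex]
\dfrac{\Gamma\vdash M:K\qquad\Gamma;\Theta\mid e:B[M/x]\vdash\Delta}{\Gamma;\Theta\mid M::e:\forall x{:}K.B\vdash\Delta}
&
\dfrac{\Gamma,x:K;\Theta\vdash t:B\mid\Delta}{\Gamma;\Theta\vdash\Lambda x.t:\forall x{:}K.B\mid\Delta}\\[3ex]
\dfrac{c:(\Gamma;\Theta,y:A\vdash\Delta)}{\Gamma;\Theta\mid\mt y.c:A\vdash\Delta}
&
\dfrac{c:(\Gamma;\Theta\vdash\alpha:A,\Delta)}{\Gamma;\Theta\vdash\mu\alpha.c:A\mid\Delta}\\[3ex]
\dfrac{\Gamma;\Theta\mid e:A\vdash\Delta\qquad A=_\beta B}{\Gamma;\Theta\mid e:B\vdash\Delta}
&
\dfrac{\Gamma;\Theta\vdash t:A\mid\Delta\qquad A=_\beta B}{\Gamma;\Theta\vdash t:B\mid\Delta}\\[3ex]
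\multicolumn{2}{c}{\dfrac{\Gamma;\Theta\vdash t:A\mid\Delta\qquad\Gamma;\Theta\mid e:A\vdash\Delta}{\com te:(\Gamma;\Theta\vdash\Delta)}}
\end{array}
\]
\end{figure}

Reduction is the compatible closure of $\beta$-reduction in objects and of the following rules:
\[
\begin{array}{rrcl@{\qquad}rrcl}
(\beta)&\com{\lambda y.t}{u::e}&\to&\com u{\mt y.\com te}&
(\beta_\forall)&\com{\Lambda x.t}{M::e}&\to&\com{t[M/x]}e\\
(\mu)&\com{\mu\alpha.c}e&\to&c[e/\alpha]&
(\mt)&\com t{\mt y.c}&\to&c[t/y]\\
(\eta)&\mu\alpha.\com t\alpha&\to&t,\ \alpha\notin t&
(\tilde\eta)&\mt y.\com ye&\to&e,\ y\notin e
\end{array}
\]
Both $\mu$ and $\mt$ apply to $\com{\mu\alpha.c}{\mt y.c'}$, and neither has priority. We call $\LK S$ \emph{strongly normalising} if all objects and all typable expressions are.

\begin{lem}\label{lem:sr}
Reduction in $\LK S$ preserves typing.
\end{lem}
\begin{proof}
Weakening and the three kinds of substitution are admissible, by induction on derivations. So is the removal of an unused proof variable or co-variable, since none occurs in a formula. This settles $\mu$, $\mt$, $\eta$ and $\tilde\eta$. In a $\beta_\forall$-redex, the cut formula is convertible with some $\forall x{:}K.B$ where $t:B$. It is also convertible with some $\forall x{:}K'.B'$ where $M:K'$ and $e:B'[M/x]$. By confluence $K=_\beta K'$ and $B=_\beta B'$, so $t[M/x]$ can be cut against $e$. Rule $\beta$ is similar. A step inside an object is absorbed by conversion.
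\end{proof}

A typable normal command has a variable or a co-variable on one side. So normal expressions are the cut-free proofs.

\section{Comparison with other systems}\label{sec:comparison}

\subsection{Natural deduction}

\begin{prop}\label{prop:embedding}
If $\LK S$ is strongly normalising, then so is $\lambda S$.
\end{prop}
\begin{proof}
For proofs $P,Q$ and objects $M$, put $y^\circ=y$ and
\[
\begin{array}{rcl@{\qquad}rcl}
(\lambda y{:}A.P)^\circ&=&\lambda y.P^\circ & (PQ)^\circ&=&\mu\alpha.\com{P^\circ}{Q^\circ::\alpha}\\
(\lambda x{:}K.P)^\circ&=&\Lambda x.P^\circ & (PM)^\circ&=&\mu\alpha.\com{P^\circ}{M::\alpha}.
\end{array}
\]
This map preserves typing and commutes with substitution. The contraction of a redex that is a proof becomes a sequence $\beta,\mt,\eta$ or $\beta_\forall,\eta$. A step inside an object becomes at most one step. So an infinite reduction from a proof would eventually take place inside finitely many objects, which is impossible.
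\end{proof}

\subsection{A spectrum of logics}

Starting from the axiom $(*,\Box)$, each line below extends the previous one.
\begin{center}
\begin{tabular}{l|l}
logic & axioms and rules added\\\hline
propositional & $(*,*,*)$\\
second-order propositional & $(\Box,*,*)$\\
higher-order propositional & $(\Box,\Box,\Box)$\\
higher-order predicate & $(\Box,\Box_1)$\\
with universes & $(\Box_i,\Box_{i+1})$, $(\Box_i,*,*)$, $(\Box_i,\Box_j,\Box_{\max(i,j)})$, where $\Box_0=\Box$
\end{tabular}
\end{center}
In the first line, $\LK S$ is the implicational $\lmmt$-calculus. The four calculi $\lambda\mathbf J^{mse}$, $\lambda2\mathbf J^{mse}$, $\lambda\omega\mathbf J^{mse}$ and $\lambda H\mathbf J^{mse}$ of \cite{EMP09} are, up to notation, the intuitionistic call-by-name fragments of the first four lines. The last line has dependent types and contains Miquel's presentation $\lambda Z$ of Zermelo set theory \cite{Miq06}. Girard's inconsistent system $U^-$ is a logic too: it adds $(\Box_1,\Box,\Box)$ to the fourth line.

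\section{Obstructions}\label{sec:obstructions}

\subsection{The graph of a logic}

Each rule $(s_1,s_2,s_3)$ gives a \emph{positive edge} from $s_2$ to $s_3$. A sort \emph{produces} $j$ if it can be reached by zero or more positive edges from a sort $s$ such that $(j,s)$ is an axiom. By \eqref{eq:levels}, if $xN_1\cdots N_k$ has type $j$, then the level of $x$ produces $j$. A sort is \emph{relevant} if it produces $*$.

The \emph{graph} of $S$ has the relevant sorts as vertices. Its edges are the positive edges between them, together with a \emph{negative edge} from $s_1$ to $s_3$ for each rule $(s_1,s_2,s_3)$ in which $s_1$ and $s_2$ are relevant. The parity of a path is that of its number of negative edges.

We classify a relevant sort by the paths from it to quantified sorts. It is
\begin{itemize}
\item \emph{two-sided} if such paths of both parities exist;
\item \emph{even} or \emph{odd} if such paths exist, all of that parity;
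\item \emph{dormant} if there are none.
\end{itemize}
The first three classes are \emph{active}. A quantified relevant sort is even or two-sided. A term inherits these adjectives from its level.

Let $(s_1,s_2,s_3)$ be a rule with $s_2$ relevant and $s_3$ active. The definitions give the following facts.
\begin{enumerate}
\item[(G1)] If $s_3$ is two-sided, so is $s_2$, and $s_1$ is two-sided or irrelevant.
\item[(G2)] If $s_3$ is even or odd, then $s_2$ has the same parity or is two-sided, and $s_1$ has the opposite parity or is two-sided or irrelevant.
\end{enumerate}

\begin{defi}
An \emph{obstruction} is a strongly connected component $J$ of the graph such that
\begin{enumerate}
\item its sorts are two-sided, and it contains a negative edge;
\item there is a rule $(s_1,s_2,s_3)$ with $s_2,s_3\in J$ and $s_1$ producing some $j\in J$.
\end{enumerate}
\end{defi}

For instance, $\{\Box\}$ is an obstruction in $U^-$. In general an obstruction offers much less than $U^-$ does. It may allow no function type between two of its own types, and none of its sorts need be quantified.

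\subsection{The paradox}

\begin{prop}\label{prop:paradox}
A logic with an obstruction is inconsistent.
\end{prop}
\begin{proof}
Let $J$ be an obstruction. We work in an object context that declares $X:*$ and, for each of the finitely many sorts $s\ne*$ that we need, a variable $d_s$ of some type $D_s$ of sort $s$. A \emph{formula} is a proposition in an extension of this context, and the notation $\varphi(x)$ singles out one of its variables. All constructions below commute with substitution, and the paths chosen in them depend only on sorts.

\emph{Step 1: following paths.} A positive edge due to $(s_1,s_2,s_3)$ turns a type $K$ of sort $s_2$ into $D_{s_1}\to K$. Put $u^\uparrow=\lambda z{:}D_{s_1}.u$ and $f^\downarrow=f\,d_{s_1}$, so that $u^{\uparrow\downarrow}=_\beta u$. We use the same notation for a succession of positive edges. Starting from $*$, this gives a type $\mathsf{Prop}_s$ in each relevant sort $s$. A negative edge due to $(s_1,s_2,s_3)$ turns a type $K$ of sort $s_1$ into $K\to\mathsf{Prop}_{s_2}$.

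A path $\gamma$ from the sort of $K$ thus gives a type $\gamma K$. We claim the following, for $x,u:K$ and $z:\gamma K$.
\begin{itemize}
\item If $\gamma$ is even, there is a term $\iota(x):\gamma K$, and for each $\varphi(x)$ a formula $\varphi^\gamma(z)$, such that $\varphi^\gamma(\iota(u))=_\beta\varphi(u)$.
\item If $\gamma$ is odd, there is a formula $x\in z$, and for each $\varphi(x)$ a term $\{x\mid\varphi\}:\gamma K$, such that $(u\in\{x\mid\varphi\})=_\beta\varphi(u)$.
\end{itemize}
The empty path is trivial, and a positive edge is absorbed by $\uparrow$ and $\downarrow$. If a negative edge is appended to an even $\gamma$, put
\[
\{x\mid\varphi\}=\lambda z{:}\gamma K.\,\varphi^\gamma(z)^\uparrow,\qquad (u\in m)=(m\,\iota(u))^\downarrow.
\]
If it is appended to an odd $\gamma$, take $\iota(u)=\lambda z{:}\gamma K.\,(u\in z)^\uparrow$, and extend $\varphi$ by the formula $(m\,\{x\mid\varphi\})^\downarrow$.

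\emph{Step 2: sets.} For each sort in $J$, fix two odd paths from it. The first stays inside $J$; it exists because $J$ is strongly connected and has a negative edge. The second ends in a quantified sort. For $K$ with sort in $J$, they give types $\wp K$ and $\wp'K$, and primes mark the operations of the latter. Call $\wp K$ a \emph{power type}, and its terms of the form $\{x\mid\varphi\}$ \emph{sets}. Define
\[
\forall P{:}\wp K.\,\psi(P)\ :=\ \forall z{:}\wp'K.\,\psi(\{x\mid x\in' z\}).
\]
This quantifier is introduced by reasoning about an unspecified set. It can be instantiated with any set $\{x\mid\varphi\}$, by taking $z=\{x\mid\varphi\}'$. We shall instantiate it only with sets.

We can also quantify over propositions, using $\mathsf{Prop}_s$ for a relevant quantified $s$. So $\wedge$, $\vee$ and $\exists$ have their second-order definitions. For $u,v:K$, let $u=v$ stand for $\forall P{:}\wp K.\,u\in P\imp v\in P$. This equality is reflexive and permits replacement in every formula. From now on we reason informally in this intuitionistic logic.

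Put $\{a\}=\{x\mid x=a\}$ and $\{a,b\}=\{x\mid x=a\vee x=b\}$, and let $\langle a,b\rangle=\{\{a\},\{a,b\}\}$. Singletons are injective. So are pairs. Indeed, if $\langle a,b\rangle=\langle a',b'\rangle$, then $\{a\}$ equals $\{a'\}$ or $\{a',b'\}$, whence $a=a'$. Likewise $b=a'$ or $b=b'$, and $b'=a$ or $b'=b$. In each case $b=b'$.

For a power type $C$, and for $r:\wp^3C$, $R:\wp C$ and $b:C$, put
\[
[r,R]=\langle r,\{\{R\}\}\rangle:\wp^5C,\qquad r_b=\{a\mid\langle a,b\rangle\in r\}:\wp C.
\]
The operation $[r,R]$ is injective. One should read it as a graph $r$ on $C$, with an extra root whose children form $R$.

\emph{Step 3: embeddings.} Let $K$ be a power type and $s\in J$. We claim that there is a type $L$ of sort $s$, a term $e(x):L$, and for each $\varphi(x)$ a formula $\varphi^e(z)$, such that
\begin{equation}\label{eq:emb}
\varphi^e(e(u))\leftrightarrow\varphi(u)\qquad\text{for every set }u:K.
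\end{equation}
Take $L=\gamma K$ for a path $\gamma$ in $J$ that ends in $s$. If $\gamma$ is even, use Step 1 directly. If it is odd, let $e(u)=\{x\mid x=u\}$ and $\varphi^e(z)=\exists x.\,x\in z\wedge\varphi(x)$.

\emph{Step 4: a universe.} Take $(s_1,s_2,s_3)$ and $j$ as in the definition of an obstruction. Since $s_1$ produces $j$, positive edges turn the type $j$ into a type $H$ of sort $s_1$. For a variable $h:H$, the type $h^\downarrow$ has sort $j$. Put $C_h=\wp(h^\downarrow)$ and $\Sigma_h=\wp^5C_h$.

Embed $\wp\Sigma_h$ by $e_h$ in a type $L_h$ of sort $s_2$. Then $G=\Pi h{:}H.L_h$ has sort $s_3\in J$. Embed $\wp G$ by $e_0$ in a type $V_0$ of sort $j$, and put $V=\wp V_0$. For $\sigma:\Sigma_h$, let $\chi_\sigma(Q)$ be the formula $\sigma\in Q$, where $Q:\wp\Sigma_h$, and define
\[
w_h(\sigma)=\{g\mid\chi_\sigma^{e_h}(g\,h)\}:\wp G,\qquad
\pack_h(\sigma)=\{e_0(w_h(\sigma))\}:V.
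\]
For a formula $\varphi(h,\sigma)$, possibly with further free variables, and for $v:V$, define
\[
g_\varphi=\lambda h{:}H.\,e_h(\{\sigma\mid\varphi\}):G,\qquad
\widehat\varphi(v)=\exists w.\ e_0(w)\in v\wedge g_\varphi\in w.
\]
Now let $h_0=V_0^\uparrow$, so that $C_{h_0}=_\beta V$, and write $\pack$ for $\pack_{h_0}$. By \eqref{eq:emb} for $e_0$, the formula $\widehat\varphi(\pack(\sigma))$ is equivalent to $g_\varphi\in w_{h_0}(\sigma)$. By \eqref{eq:emb} for $e_{h_0}$, we conclude
\begin{equation}\label{eq:pack}
\widehat\varphi(\pack(\sigma))\leftrightarrow\varphi(h_0,\sigma).
\end{equation}

\emph{Step 5: the contradiction.} For $a,v:V$, let $a\prec v$ be $\widehat\varphi(v)$, where
\[
\varphi(h,\sigma)\ =\ \exists r\,\exists R\,\exists b.\ \ \sigma=[r,R]\ \wedge\ b\in R\ \wedge\ a=\pack_h[r,r_b].
\]
Let $r^0=\{U\mid\exists a\,\exists b.\ U=\langle a,b\rangle\wedge a\prec b\}$, so that $a\in r^0_b\leftrightarrow a\prec b$. Put $i(R)=\pack[r^0,R]$ and $\delta b=i(r^0_b)$; both are sets. By \eqref{eq:pack} and the injectivity of $[r,R]$,
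\begin{equation}\label{eq:children}
a\prec i(R)\leftrightarrow\exists b.\ b\in R\wedge a=\delta b,
\qquad
a\prec\delta v\leftrightarrow\exists b.\ b\prec v\wedge a=\delta b.
\end{equation}
Call a set $P$ \emph{progressive} if it contains $v$ whenever it contains all $a\prec v$. Let $W$ be the set of those $v$ that belong to every progressive set. Then $W$ is progressive. By \eqref{eq:children}, so is $\{v\mid\delta v\in W\}$; hence $\delta$ maps $W$ into $W$.

Put $\Omega=i(W)$. Each $a\prec\Omega$ is $\delta b$ for some $b\in W$, so $\Omega\in W$. Then $\delta\Omega\prec\Omega$ by \eqref{eq:children}. On the other hand, $\{v\mid\delta v\prec v\imp X\}$ is progressive. For if $\delta v\prec v$, then $\delta\delta v\prec\delta v$ by \eqref{eq:children}, and the hypothesis at $\delta v$ gives $X$. This set therefore contains $\Omega$, and we have proved $X$.
\end{proof}

\section{Models}\label{sec:models}

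An \emph{algebra} is a non-empty set $\mathcal C$ with a binary operation $\imp$ and a map $\forall$ from the non-empty subsets of $\mathcal C$ to $\mathcal C$. No laws are required.

A \emph{model} of $S$ in $\mathcal C$ gives each object context $\Gamma$ a non-empty set of \emph{assignments}. Each assignment $\rho$ for $\Gamma$ has a non-empty set of \emph{extensions} to any object context $\Gamma,x:K$. Each proposition $A$ in $\Gamma$ receives a value $[A]_\rho\in\mathcal C$, subject to the following conditions.
\begin{enumerate}
\item[(M1)] $[A]_\rho=[B]_\rho$ if $A=_\beta B$, and $[A]_{\rho'}=[A]_\rho$ if $\rho'$ extends $\rho$.
\item[(M2)] $[A\imp B]_\rho=[A]_\rho\imp[B]_\rho$.
\item[(M3)] $[\forall x{:}K.B]_\rho=\forall\{[B]_{\rho'}\mid\rho'\text{ extends }\rho\text{ to }x:K\}$.
\item[(M4)] If $\forall x{:}K.B$ is a proposition and $\Gamma\vdash M:K$, then $[B[M/x]]_\rho=[B]_{\rho'}$ for one such $\rho'$.
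\end{enumerate}

Throughout this section, $S$ is a logic with finitely many sorts and no obstruction, whose objects are weakly normalising. We write $\nf M$ for the normal form of $M$. We fix an algebra $\mathcal C$ and an element $\top\in\mathcal C$.

\subsection{Values}

There are countably many terms. By dovetailing we obtain an infinite object context $\Xi$ in which every type over $\Xi$ of sort other than $*$ is the type of some variable. Terms and types over $\Xi$ are taken modulo $=_\beta$.

A \emph{spine} of a type $K$ over $\Xi$ is a sequence $u_1,\dots,u_n$ of terms over $\Xi$, with $n\ge0$, such that $z u_1\cdots u_n$ is a proposition for $z:K$. A \emph{stack} is a spine in which each entry is paired with a \emph{value} of its type. In turn, the values of $K$ will be certain functions from the stacks of $K$ to $\mathcal C$. The rest of this subsection removes the circularity.

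If the sort of $K$ is irrelevant, then $K$ has no spine, and its only value is the empty function. If the sort is active, then by (G1) and (G2) the entries of its spines are active or irrelevant. Types of dormant sort will need no values.

Write $K\succ A$ if $A$ is the type of a relevant entry in a spine of $K$.

\begin{lem}\label{lem:wf}
The relation $\succ$ is well founded on types of two-sided sort.
\end{lem}
\begin{proof}
A $\succ$-step consists of codomain steps, from $\Pi x{:}A.B$ to $B[u/x]$, followed by one domain step, from $\Pi x{:}A.B$ to $A$. These follow positive and negative edges of the graph backwards. As the graph is finite, an infinite chain eventually stays in one component $J$. This component is two-sided and contains a negative edge. Since it is not an obstruction, no codomain step inside $J$ substitutes for a variable whose level produces a sort of $J$.

For a normal type $K$, let $w(K)=1+w(A)+w(B)$ if $K=\Pi x{:}A.B$ has its sort in $J$, and $w(K)=0$ otherwise. Suppose that the level of $x$ produces no sort of $J$. We show $w(\nf(K[u/x]))=w(K)$ by induction on $K$. Since sorts are preserved, we may assume that the sort of $K$ is in $J$. If $K$ is a sort, nothing changes, and if it is a product, the induction hypothesis applies. Otherwise $K=zN_1\cdots N_k$, and the level of $z$ produces a sort of $J$. So $z\ne x$, and $\nf(K[u/x])$ again has head $z$.

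Thus each step inside $J$ decreases the weight of the normal form, a contradiction.
\end{proof}

For $K$ of two-sided sort, we let the values be all functions from stacks to $\mathcal C$. This is a definition by recursion on $\succ$, by (G1) and Lemma~\ref{lem:wf}.

For even and odd sorts we proceed in stages. By (G2), a spine of a type of even sort has no even entries, and dually. Two-sided and irrelevant entries always carry the values already defined. Put $\Od_{-1}(K)=\emptyset$. For $n\ge0$, define:
\begin{itemize}
\item $\Ev_n(K)$, for $K$ of even sort, as the set of functions into $\mathcal C$ from the stacks whose odd entries carry elements of $\Od_{n-1}$;
\item $\Od_n(K)$, for $K$ of odd sort, as the set of functions into $\mathcal C$ from the stacks whose even entries carry elements of $\Ev_n$.
\end{itemize}
Restriction along an injection is surjective, and composition with a surjection is injective. By induction, this gives injections $\Od_{n-1}\to\Od_n$ and surjections $\Ev_{n+1}\to\Ev_n$. We regard the injections as inclusions.

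The \emph{odd values} are the elements of $\bigcup_n\Od_n$, and those of $\Od_n$ have \emph{rank at most $n$}. The \emph{even values} are all functions from stacks to $\mathcal C$. Restriction maps them onto $\Ev_n$, and we write $f\equiv_nf'$ if $f$ and $f'$ have the same restriction. So an odd value of rank at most $n$ is precisely a function on stacks that does not distinguish $\equiv_n$-equivalent even values. In all classes, the function that is constantly $\top$ is a value.

\subsection{Interpretation}

An assignment $\rho$ for $\Gamma$ gives each $x:K$ in $\Gamma$ a term $x\rho$ over $\Xi$ of type $K\rho$. Unless $x$ is dormant, it also gives a value $\rho_x$ of $K\rho$. Assignments exist and can always be extended, by the choice of $\Xi$.

Let $\Gamma\vdash M:K$, where $M$ is active or a proposition. For a stack $\pi$ of $K\rho$ we define $\sem M_\rho(\pi)$ by recursion on $M$:
\[
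\begin{array}{rcll}
\sem x_\rho(\pi)&=&\rho_x(\pi)&\text{if $x$ is active}\\
\sem{\lambda x{:}A.N}_\rho((u,v),\pi)&=&\sem N_{\rho[x:=(u,v)]}(\pi)\\
\sem{NN'}_\rho(\pi)&=&\sem N_\rho((N'\rho,\sem{N'}_\rho),\pi)&\text{if $N$ is active}\\
\sem{A\imp B}_\rho()&=&\sem A_\rho()\imp\sem B_\rho()\\
\sem{\forall x{:}K'.B}_\rho()&=&\forall\{\sem B_{\rho'}()\mid\rho'\text{ extends }\rho\text{ to }x:K'\}
\end{array}
\]
The result is $\top$ for a dormant variable, and for $NN'$ with $N$ dormant. For irrelevant $N'$, we read $\sem{N'}_\rho$ as the empty function. No other form of $M$ has a stack.

The third clause requires $\sem{N'}_\rho$ to be a value, which is a real constraint when $N'$ is odd. Call two assignments, or two stacks, \emph{$(b,n)$-close} if they consist of the same terms, their even values are $\equiv_n$-equivalent, their other values are equal, and their odd values have rank at most $b$.

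\begin{lem}\label{lem:rank}
For each $M$ as above there is $k\geq1$ such that, for all $b\geq0$:
\begin{enumerate}
\item $\sem M_\rho(\pi)$ is defined for all $\rho$ and $\pi$;
\item $\sem M_\rho(\pi)=\sem M_{\rho'}(\pi')$ if $\rho,\rho'$ are $(b,b+k)$-close and so are $\pi,\pi'$;
\item if $M$ is odd and the odd values in $\rho$ have rank at most $b$, then $\sem M_\rho$ is a value of rank at most $b+k$.
\end{enumerate}
\end{lem}
\begin{proof}
Induction on $M$. Item 3 follows from items 1 and 2, because the stacks in question have no odd entries. Item 1 follows from the induction hypothesis. It remains to prove item 2.

For a variable take $k=1$. If it is even, then $\pi=\pi'$, and $\equiv_{b+1}$-equivalent values agree on this stack. If it is odd, its value has rank at most $b$ and so does not distinguish $\pi$ from $\pi'$. If it is two-sided, values and stacks are equal.

For an abstraction keep the $k$ of its body, since an entry merely moves from the stack to the assignment. For an implication take the larger $k$. For a quantification keep $k$: the variable is not odd, so extending both assignments in the same way preserves closeness. The cases with result $\top$ are trivial.

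For $NN'$ with $N$ active, let $k_1$ and $k_2$ belong to $N$ and $N'$, with $k_2=0$ if $N'$ is irrelevant. Take $k=k_1+k_2$.
\begin{itemize}
\item If $N'$ is two-sided or irrelevant, it has the same value under $\rho$ and $\rho'$. Apply item 2 to $N$.
\item If $N'$ is odd, it again has the same value, of rank at most $b+k_2$. Apply item 2 to $N$, with $b+k_2$ in place of $b$.
\item If $N'$ is even, apply item 2 to $N'$, with $b+k_1$ in place of $b$. This gives $\sem{N'}_\rho\equiv_{b+k_1}\sem{N'}_{\rho'}$. Now apply item 2 to $N$.\qedhere
\end{itemize}
\end{proof}

Extending $\rho$ does not change $\sem M_\rho$. Moreover, if $x$ is not dormant, then
\begin{equation}\label{eq:subst}
\sem{M[U/x]}_\rho=\sem M_{\rho[x:=(U\rho,\sem U_\rho)]}.
\end{equation}
Both facts hold by induction on $M$, allowing further declarations after $x$. The point is that substitution preserves levels, so the same clause applies on each side.

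The interpretation does not respect the contraction of a dormant abstraction. We therefore restrict attention to terms where such a contraction cannot matter. Among the active terms and the propositions, the \emph{tame} ones are generated as follows.
\begin{enumerate}
\item[(a)] Variables, sorts, products that are not propositions, abstractions with an irrelevant body, and terms $zN_1\cdots N_k$ with $z$ a dormant variable.
\item[(b)] $\lambda x{:}A.N$, with $N$ tame.
\item[(c)] $NN'$, with $N$ active and tame, and $N'$ tame or irrelevant.
\item[(d)] $A\imp B$ with $A,B$ tame, and $\forall x{:}K.B$ with $B$ tame.
\end{enumerate}

\begin{lem}\label{lem:tame}\leavevmode
\begin{enumerate}
\item Normal active terms and normal propositions are tame.
\item If $M$ is tame, $x$ is not dormant, and $U$ is tame or irrelevant, then $M[U/x]$ is tame.
\item If $M$ is tame and $M\to_\beta M'$, then $M'$ is tame and $\sem M_\rho=\sem{M'}_\rho$.
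\end{enumerate}
\end{lem}
\begin{proof}
1. Induction on the term. A normal application has a relevant variable at its head. If that variable is dormant, use (a). Otherwise, by (G1) and (G2), all partial applications are active and all arguments are active or irrelevant, so (c) applies.

2. Induction on tameness. The head $z$ in (a) differs from $x$.

3. Induction on tameness. The forms in (a) are stable under reduction. Except for active variables, which do not reduce, they denote the empty function or the constant $\top$. In the other cases, a step in a domain or in an irrelevant argument changes nothing, because terms over $\Xi$ are taken modulo $=_\beta$. A step in a tame component is covered by the induction hypothesis. There remains a root step $(\lambda x{:}A.N)N'\to N[N'/x]$ in (c). Here $N$ is relevant, hence tame by (b), and $x$ is not dormant. Use item 2 and \eqref{eq:subst}.
\end{proof}

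\begin{thm}[Model existence]\label{thm:model}
A logic with finitely many sorts, weakly normalising objects and no obstruction has a model in every algebra.
\end{thm}
\begin{proof}
Put $[A]_\rho=\sem{\nf A}_\rho()$. Conditions (M1)--(M3) are immediate. In (M4), the variable $x$ is not dormant, since its level is quantified. By Lemma~\ref{lem:tame}, $(\nf B)[\nf M/x]$ is tame and has the same interpretation as its normal form $\nf(B[M/x])$. By \eqref{eq:subst}, we can take $\rho'=\rho[x:=(M\rho,\sem{\nf M}_\rho)]$.
\end{proof}

\section{Strong normalisation}\label{sec:sn}

\subsection{Symmetric candidates}

The \emph{erasure} $|\cdot|$ of an expression replaces $\Lambda x.t$ by $\Lambda t$ and $M::e$ by $\bullet::e$. Rule $\beta_\forall$ becomes $\com{\Lambda t}{\bullet::e}\to\com te$. In this subsection all expressions are erased and untyped, and SN abbreviates strongly normalising.

\begin{lem}\label{lem:root}
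If $t$ and $e$ are SN, and every result of a root step from $\com te$ is SN, then $\com te$ is SN.
\end{lem}
\begin{proof}
In a command, an $\eta$-step at the top of the term has the same result as the root $\mu$-step. The dual holds for $\tilde\eta$. So we may count these as root steps. An infinite reduction from $\com te$ must contain a root step. The steps before the first one preserve the outermost constructors of $t$ and $e$. Hence the same rule applies at the root of $\com te$, and its result reduces to the result of that first root step. So the latter is SN, a contradiction.
\end{proof}

A \emph{candidate} is a pair $(T,E)$, consisting of a set of SN terms and a set of SN co-terms, with the following properties.
\begin{itemize}
\item $T$ contains all proof variables, and $E$ all co-variables.
\item $\com te$ is SN for all $t\in T$ and $e\in E$.
\item $\mu\alpha.c\in T$ if $c[e/\alpha]$ is SN for all $e\in E$.
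\item $\mt y.c\in E$ if $c[t/y]$ is SN for all $t\in T$.
\end{itemize}

\begin{lem}\label{lem:closure}
Let $V$ be a set of SN terms of the form $\lambda y.t$ or $\Lambda t$. Let $W$ be a set of SN co-terms of the form $u::e$ or $\bullet::e$. Suppose that every root step from $\com vw$, with $v\in V$ and $w\in W$, has an SN result. Then there is a candidate $\Cl(V,W)=(T,E)$ with $V\subseteq T$ and $W\subseteq E$.
\end{lem}
\begin{proof}
Let $F(E)$ consist of the proof variables, the members of $V$, and the $\mu\alpha.c$ such that $c[e/\alpha]$ is SN for all $e\in E$. Define $F'(T)$ dually, from $W$. Both maps reverse inclusion, so $F\circ F'$ has a least fixed point $T$. Put $E=F'(T)$.

If $\mu\alpha.c\in T$, then $c$ is SN because $\alpha\in E$. So $\mu\alpha.c$ is SN, since an $\eta$-step at its top yields a subterm of a reduct of $c$. The dual holds for $E$. Finally, $\com te$ is SN for $t\in T$ and $e\in E$, by Lemma~\ref{lem:root}.
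\end{proof}

The candidates form an algebra. There is at least one, namely $\Cl(\emptyset,\emptyset)$, and the operations are
\begin{align*}
(T_1,E_1)\imp(T_2,E_2)&=\Cl\big(\{\lambda y.t\mid t[u/y]\in T_2\text{ for all }u\in T_1\},\ \{u::e\mid u\in T_1,\,e\in E_2\}\big),\\
\forall\{(T_i,E_i)\mid i\in I\}&=\Cl\big(\{\Lambda t\mid t\in\textstyle\bigcap_iT_i\},\ \{\bullet::e\mid e\in\bigcup_iE_i\}\big).
\end{align*}
Let us check the hypotheses of Lemma~\ref{lem:closure}. The displayed expressions are SN, because $y\in T_1$ and $I\neq\emptyset$. In the first line, the root step gives $\com u{\mt y.\com te}$, which is SN because $u\in T_1$ and $\mt y.\com te\in E_1$. In the second it gives $\com te$ with $t\in T_i$ and $e\in E_i$ for some $i$.

\begin{lem}\label{lem:adequacy}
If $S$ has a model in the algebra of candidates, then the erasure of every typable expression of $\LK S$ is SN.
\end{lem}
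\begin{proof}
Write $[A]_\rho=(T^A_\rho,E^A_\rho)$. Consider a derivable sequent with contexts $\Gamma$, $\Theta$, $\Delta$, and an assignment $\rho$ for $\Gamma$. Let $\theta$ be a substitution sending each $y:A$ of $\Theta$ into $T^A_\rho$ and each $\alpha:A$ of $\Delta$ into $E^A_\rho$. We show, by induction on the derivation, that
\[
|t|\theta\in T^A_\rho\ \text{ for }t:A,\qquad |e|\theta\in E^A_\rho\ \text{ for }e:A,\qquad |c|\theta\text{ is SN}.
\]
The axioms are immediate. The cut and the rules for $\mu$ and $\mt$ follow from the definition of a candidate. Conversion uses (M1), and the rules for $\imp$ use (M2).

For the right rule of $\forall$, the substitution $\theta$ suits every extension $\rho'$ of $\rho$, by (M1). So $|t|\theta\in T^B_{\rho'}$ for all $\rho'$, and (M3) applies. For the left rule, (M4) gives $|e|\theta\in E^B_{\rho'}$ for some $\rho'$, and (M3) applies again.

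To conclude, take any $\rho$, and the identity for $\theta$.
\end{proof}

\subsection{The main theorem}

We use one external result, \cite[Theorem~1]{OAI26} in the following form: \emph{if every legal term of a pure type system is weakly $\beta$-normalising, then every legal term is strongly $\beta$-normalising.} It serves only to obtain strong normalisation of the objects from item 1 below.

\begin{thm}\label{thm:main}
For every logic $S$, the following are equivalent.
\begin{enumerate}
\item $\lambda S$ is weakly normalising.
\item The objects are strongly normalising and $S$ is consistent.
\item The objects are strongly normalising and $S$ has no obstruction.
\item $\LK S$ is strongly normalising.
\end{enumerate}
\end{thm}
\begin{proof}
$1\Rightarrow2$. The objects are strongly normalising by the result just quoted. A normal proof of a variable $X$ must have the form $zN_1\cdots N_k$. By \eqref{eq:levels} and (L2), $z$ is then a proof variable, and an object context declares none.

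$2\Rightarrow3$. This is Proposition~\ref{prop:paradox}.

$3\Rightarrow4$. A derivation in $\LK S$ mentions finitely many sorts. Restrict $S$ to these, together with $*$ and $\Box$, and delete the sorts left without types. The derivation remains valid in the resulting logic. That logic has no obstruction, since one would be contained in an obstruction of $S$. By Theorem~\ref{thm:model} and Lemma~\ref{lem:adequacy}, the erasure of the typed expression is SN.

A step outside the objects erases to one step, and a step inside an object leaves the erasure unchanged. An infinite reduction would therefore, from some point on, act only inside the finitely many objects of one reduct. These objects are legal by Lemma~\ref{lem:sr}, hence strongly normalising. This is a contradiction.

$4\Rightarrow1$. This follows from Proposition~\ref{prop:embedding}.
\end{proof}

\begin{cor}
Suppose that the objects of a logic are strongly normalising. Either the logic is inconsistent, already intuitionistically, or every strategy of cut elimination takes every classical proof to a cut-free one.
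\end{cor}

\begin{cor}
Unrestricted classical cut elimination is strongly normalising for all five logics in the table of Section~\ref{sec:comparison}, and for $\lambda Z$.
\end{cor}
\begin{proof}
Their pure type systems are contained in Luo's Extended Calculus of Constructions, which is strongly normalising \cite{Luo90}.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\textbf{Contributions.} For every functional pure type system with a separate layer of proofs, weak normalisation of intuitionistic natural deduction implies strong normalisation of non-deterministic classical cut elimination. Given strongly normalising objects, consistency has the same consequence. The steps behind this are a short paradox that needs only power types and one polymorphic product, and a model existence theorem that is independent of the algebra of truth values.

\medskip\noindent
\textbf{Classical calculi and strong normalisation.} The fixed-point definition of candidates in Lemma~\ref{lem:closure} is due to Barbanera and Berardi \cite{BB96}. It was adapted to $\lmmt$ by Polonovski \cite{Pol04} and to $F^\omega$ by Lengrand and Miquel \cite{LM08}. The latter work, which also keeps proofs apart from constructors, is the closest to ours on the classical side. The translation method of \cite{EMP09} was carried over to call-by-name and call-by-value $\lmmt$ in \cite{EMNP13}.

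Several systems allow proofs in types, at the price of giving up the non-deterministic classical cut. Barthe, Hatcliff and S\o rensen \cite{BHS97} add a double-negation operator to pure type systems. Lengrand, Dyckhoff and McKinna \cite{LDM11} give each pure type system an intuitionistic sequent calculus, and show that the two are strongly normalising together. Miquey \cite{Miq19} studies a call-by-value classical calculus with restricted dependencies.

\medskip\noindent
\textbf{Models and paradoxes.} Our notion of logic is a variant of the logical specifications of Coquand and Herbelin \cite{CH94}. Three ideas come from the proof of the Barendregt--Geuvers--Klop conjecture \cite{OAI26}: the signed graph, the exclusion of a configuration by a paradox, and the construction of values by well-founded recursion and alternating finite stages. That proof covers all specifications, including non-functional ones, and concerns $\beta$-reduction of ordinary $\lambda$-terms. Generic normalisation proofs from models go back to Melli\`es and Werner \cite{MW98}. Having a model in every algebra is a form of Dowek's super-consistency \cite{Dow07}. The well-foundedness argument that ends Proposition~\ref{prop:paradox} is that of Hurkens \cite{Hur95}, and the coding of sets by graphs follows Miquel \cite{Miq06}.

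\medskip\noindent
\textbf{Future work.} We have not treated rules $(*,s,s')$ with $s\neq*$, which let proofs occur in objects. With non-deterministic reduction, conversion would then have to ignore those proofs. Erasing the objects would no longer be enough, and candidates would be needed at every sort. Non-functional specifications also remain open, because levels cease to be unique.

\end{document}
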